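\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=11mm,topsep=1mm,itemsep=0mm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\newcommand{\hH}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\Pj}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
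\newcommand{\N}{\mathbf N}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\sI}{\mathsf I}
\newcommand{\sW}{\mathsf W}
\newcommand{\Fx}{F^{\times}}
\newcommand{\zg}{\unlhd}

\begin{document}
\title{\bf A short proof of the reduction theorem for the\\ blockwise Navarro Alperin weight conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng, Fu and Zhou proved that the inductive Navarro Alperin weight condition, and its blockwise version, pass from quasi-simple groups to arbitrary finite groups. We give a short proof that relies only on textbook results. First, we replace the order relations between $\hH$-triples by an equivalence relation, so that the conjecture becomes an equality of two formal sums satisfying the same recursion. Second, we give an elementary proof of the semilinear form of Dade's fusion splitting theorem, on which the recursion for weights depends.
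\end{abstract}

\section{Introduction}

Alperin's weight conjecture \cite{Al87} predicts that a finite group has as many irreducible $p$-Brauer characters as conjugacy classes of $p$-weights. Navarro and Tiep \cite{NT11} reduced it to a condition on simple groups, and Sp\"ath \cite{Sp13} did the same for the blockwise form. Mart\'inez, Rizo and Rossi \cite{MRR} then showed that these inductive conditions themselves pass from quasi-simple groups to all finite groups. A proof of the numerical blockwise conjecture has recently been announced \cite{OAI}. The statements considered here are stronger than the numerical one, and we do not use that work.

Navarro \cite{Na04} proposed to take Galois automorphisms into account. The resulting \emph{Navarro Alperin weight (NAW) conjecture} was reduced to simple groups by Feng, Fu and Zhou \cite{FFZ1}. In \cite{FFZ2} they treated its blockwise version (BNAW) and obtained the Galois analogue of the theorem of \cite{MRR}. Our purpose is to give a simpler proof of that result.

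We keep the setting of \cite{FFZ2}. A prime $p$ is fixed, together with a $p$-modular system whose residue field $F$ is finite and splits all the ordinary group algebras concerned. The group $\hH$ consists of automorphisms of the modular system and maps onto $\Aut(F)$. A \emph{weight} of a finite group $G$ is a pair $(Q,\varphi)$, where $Q$ is a $p$-subgroup and $\varphi\in\IBr(\N_G(Q))$ is afforded by a projective simple module for $\N_G(Q)/Q$. The set of weights is $\W(G)$. The relations $\geqslant_c$ and $\geqslant_b$ are recalled in Definition~\ref{def:order}.

\begin{conj}[Inductive NAW conjecture]\label{conjA}
For finite groups $G\zg A$, there is an $\hH\times A$-equivariant bijection $\Omega:\IBr(G)\to\W(G)/\!\sim_G$ with
\[
(A_{\theta^{\hH}},G,\theta)_{\hH}\geqslant_c(\N_A(Q)_{\varphi^{\hH}},\N_G(Q),\varphi)_{\hH}
\]
whenever $\theta\in\IBr(G)$ and $(Q,\varphi)\in\Omega(\theta)$.
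\end{conj}

\begin{conj}[Inductive BNAW conjecture]\label{conjB}
The same holds with $\geqslant_b$ in place of $\geqslant_c$.
\end{conj}

Either conjecture is said to hold \emph{for $G$} if it holds for all finite overgroups $A$ in which $G$ is normal. A group is \emph{involved} in $G$ if it is a quotient of a subgroup of $G$.

\begin{thm}[{\cite[Theorem 1.4]{FFZ2}}]\label{main}
Let $G$ be a finite group. Suppose that Conjecture~\ref{conjA} (resp.\ Conjecture~\ref{conjB}) holds for the universal $p'$-covering group of each non-abelian simple group involved in $G$. Then it holds for $G$.
\end{thm}

Only simple groups of order divisible by $p$ will be needed. In particular, both conjectures hold for $p$-solvable groups.

The proof in \cite{FFZ2} takes the bijection constructed in \cite{FFZ1} and follows the relation $\geqslant_\ast$ through every stage of its construction. This needs separate results on lifting, descending, changing the overgroup, wreath products, centralization and induction. It also needs vertices, and Fu's work \cite{Fu} on the Dade--Glauberman--Nagao (DGN) correspondence, which rests on Dade's fusion splitting theorem. We cite none of these results in our proof. Two changes make this possible.

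The first is to put the Galois automorphisms into the ambient group and to allow twisted group algebras from the start. A simple module or a weight then has a single invariant: its Clifford extension, together with one linear map that records the central or block condition. The conjecture says that two formal sums of such invariants are equal. Both sums satisfy the same recursion with respect to a normal subgroup, and the theorem follows by induction.

The second is a direct proof of the fusion splitting theorem, including semilinear maps (Theorem~\ref{thm:dade}). The theorem is due to Dade \cite{Da80}; see Puig \cite{Pu86} and \cite[Theorem 7.9.1]{Li18}, and see Turull \cite{Tu08} and Fu \cite{Fu} for the Galois action. The proofs known to us use the classification of endo-permutation modules for abelian $p$-groups \cite{Da78}. Ours uses the Jordan form of one generic nilpotent operator and unique factorization in a polynomial ring.

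Several ideas are taken from earlier work. The decomposition of weights along a normal subgroup is that of Navarro and Tiep \cite{NT11}. The order relations come from \cite{NS14,NSV20}, and their dependence only on automorphisms is Sp\"ath's butterfly theorem \cite{Sp17}. Clifford extensions are classical \cite{Da70}, and groups containing $\Fx$ are a variant of Puig's $k^*$-groups. Marcus and Minu\c t\u a \cite{MM1,MM2} interpreted $\geqslant_c$ and $\geqslant_b$ by means of graded centralizer algebras. Semilinear extensions also appear in \cite{FFZ1,Fu,FFZ2} and in Chen's reduction of the Alperin--McKay--Navarro conjecture \cite{Ch26}. The subquotient $\ker\xi/\im\xi^{p-1}$ used in Section~\ref{sec:dgn} comes from the theory of Jordan types \cite{CFP,FP}, where it attaches line bundles to endotrivial modules. We have not seen it applied to the fusion splitting theorem.

Section~\ref{sec:not} fixes notation, and Section~\ref{sec:tri} restates the conjectures as an equality of sums. The recursion is proved for simple modules in Section~\ref{sec:cl} and for weights in Section~\ref{sec:dgn}. Section~\ref{sec:simple} deals with minimal normal subgroups, and Section~\ref{sec:red} completes the proof.

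\section{Notation and preliminary results}\label{sec:not}

All groups are finite. We fix $\ast\in\{c,b\}$, and ``the conjecture'' means Conjecture~\ref{conjA} if $\ast=c$ and Conjecture~\ref{conjB} if $\ast=b$. The group $\hH$ acts on Brauer characters and on matrices over $F$ through $\Aut(F)$, so we may and do take $\hH=\Aut(F)$. Modules are finite-dimensional left modules, and $x_V$ denotes the action of $x$ on $V$.

Let $N\zg A$ and $\theta\in\IBr(N)$. Write $A_{\theta^{\hH}}$ for the stabilizer of the $\hH$-orbit of $\theta$. Let $\Pj$ be a projective representation of $A_\theta$ over $F$ associated with $\theta$. If $a=(\sigma,g)\in\hH\times A$ fixes $\theta$, there are a matrix $T$ and a unique function $\mu_a:A_\theta/N\to\Fx$ with $\mu_a(1)=1$ such that
\begin{equation}\label{eq:mu}
\Pj(gxg^{-1})^\sigma=\mu_a(x)\,T\Pj(x)T^{-1}\qquad(x\in A_\theta).
\end{equation}

\begin{defi}[{\cite[Section 2]{FFZ2}}]\label{def:order}
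Let $A_1=A_{\theta^\hH}$, let $A_2\le A_1$, $M=N\cap A_2$ and $\varphi\in\IBr(M)$. Assume that $A_1=NA_2$, $\C_{A_1}(N)\le A_2$ and $(\hH\times A_2)_\theta=(\hH\times A_2)_\varphi$. One writes $(A_1,N,\theta)_\hH\geqslant_\ast(A_2,M,\varphi)_\hH$ if there are projective representations $\Pj$ of $A_\theta$ and $\Pj'$ of $(A_2)_\varphi$, associated with $\theta$ and $\varphi$, with the following properties.
\begin{enumerate}
\item Their factor sets agree on $(A_2)_\varphi$, and so do $\mu_a$ and $\mu_a'$ for all $a\in(\hH\times A_2)_\theta$.
\item For $x\in\C_{A_1}(N)$, the matrices $\Pj(x)$ and $\Pj'(x)$ are given by the same scalar.
\item (Only if $\ast=b$.) For $x\in A_\theta$, with conjugacy class $C$ in $\langle N,x\rangle$, the matrices $\sum_{y\in C}\Pj(y)$ and $\sum_{y\in C\cap A_2}\Pj'(y)$ are given by the same scalar.
\end{enumerate}
\end{defi}

An \emph{$F$-group} is a group $\Gamma$ which contains $\Fx$ as a normal subgroup and acts on it by field automorphisms. Put $\Gamma^\circ=\C_\Gamma(\Fx)$. For $\Fx\le M\le\Gamma^\circ$, let $F_*M$ be the quotient of $FM$ in which the subgroup $\Fx$ is identified with the scalars. Since $\Fx$ is a central $p'$-subgroup of $M$, this twisted group algebra is a direct factor of $FM$, and ordinary block theory applies to it. An \emph{$M$-module} means an $F_*M$-module, and $\IBr(M)$ is the set of isomorphism classes of simple $M$-modules. The $p$-subgroups of $M$ correspond bijectively to those of $M/\Fx$, and so do their normalizers. A weight of $M$ is a pair $(Q,W)$ with $Q$ a $p$-subgroup and $W$ a projective simple $\N_M(Q)/Q$-module, taken up to isomorphism.

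The group $\Gamma$ acts on $F_*\Gamma^\circ$ by ring automorphisms, and hence on modules and weights: ${}^\gamma V$ is the additive group $V$, on which $\gamma x\gamma^{-1}$ acts as $x$ did. For $\Fx\le H\le\Gamma$, the map $\pr_H:F_*\Gamma^\circ\to F_*H^\circ$ deletes the terms outside $H$.

A subgroup $G\zg\Gamma$ is \emph{admissible} if $\Fx\le G\le\Gamma^\circ$ and $F_*M$ is split whenever $\Fx\le M\le G$. For such $G$ put
\[
\cZ(\Gamma,G)=\begin{cases}F_*\C_\Gamma(G)&\text{if }\ast=c,\\ (F_*\Gamma^\circ)^G&\text{if }\ast=b.\end{cases}
\]
This algebra is $\Gamma$-stable, is centralized by $G$, and is spanned by elements supported on single cosets of $G$. If $K\le G$ is also admissible, then $\cZ(\Gamma,G)\subseteq\cZ(\Gamma,K)$.

For a $p$-group $P$ and an $FP$-module $X$, let $\Br_P:X^P\to X(P)=X^P/\sum_{D<P}\Tr_D^P(X^D)$ be the Brauer map. We use the following facts about modules with a $P$-stable basis \cite[\S\S27, 28]{Th95}. Direct summands of such modules again have a $P$-stable basis. The fixed basis vectors give a basis of $X(P)$, and the other orbit sums span $\ker\Br_P$. Consequently $X(P)$ depends only on the image of $P$ in $\GL(X)$, the Brauer quotient commutes with $\otimes$ and with $\End_F$, and $X(E)(P)=X(P)$ for $E\zg P$. If $P\le\Gamma^\circ$, then $F_*\Gamma^\circ$ has a $P$-stable basis, and its Brauer quotient is $F_*\C_{\Gamma^\circ}(P)$.

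\section{$\hH$-triples and Clifford extensions}\label{sec:tri}

Let $G$ be admissible in an $F$-group $\Gamma$. A \emph{$G$-triple} is a triple $t=(H,M,V)$, where $\Fx\le H\le\Gamma$, $M=H\cap G$, and $V$ is an $H$-stable simple $M$-module. For $h\in H$, an \emph{$h$-map} of $V$ is an additive bijection $f$ with
\[
f\,m_V f^{-1}=(hmh^{-1})_V\qquad(m\in M).
\]
Such a map exists, is semilinear for the action of $h$ on $F$, and is unique up to a scalar. The pairs $(h,f)$ form a group, in which the pairs $(m,m_V)$ with $m\in M$ form a normal subgroup. The quotient is the \emph{Clifford extension} $\Gamma^t$, and we write its elements as $[h,f]$. It is an $F$-group via $\lambda\mapsto[\lambda,1]=[1,\lambda^{-1}]$, and
\[
\Gamma^t/\Fx\cong H/M\cong HG/G\le\Gamma/G .
\]

There is a surjective algebra homomorphism
\[
\rho_t:F_*H^\circ\to\End_F(V)\otimes F_*(\Gamma^t)^\circ,\qquad h\mapsto f\otimes[h,f],
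\]
which does not depend on the choice of the $h$-maps $f$. It sends $m\in M$ to $m_V\otimes1$, and these elements span $\End_F(V)\otimes1$. So for each $M$-fixed $z\in F_*\Gamma^\circ$ we can define $\omega_t(z)\in F_*(\Gamma^t)^\circ$ by
\[
\rho_t(\pr_Hz)=1\otimes\omega_t(z).
\]
Explicitly, $\omega_t$ kills elements supported on a coset of $G$ that misses $H$. If $yh\in\cZ(\Gamma,G)$ with $y\in F_*G$ and $h\in H^\circ$, then $\pr_M(y)_Vf$ is a scalar, and
\begin{equation}\label{eq:omega}
\omega_t(yh)=\big(\pr_M(y)_Vf\big)\,[h,f].
\end{equation}

\begin{defi}
Two $G$-triples $t$ and $t'$ are \emph{equivalent}, written $t\sim t'$, if there is an isomorphism $\Gamma^t\to\Gamma^{t'}$ which is the identity on $\Fx$, commutes with the maps to $\Gamma/G$, and carries $\omega_t(z)$ to $\omega_{t'}(z)$ for all $z\in\cZ(\Gamma,G)$.
\end{defi}

This is an equivalence relation, and conjugation by $\Gamma$ preserves it. Let $[t]$ be the class of $G$-triples equivalent to a $\Gamma$-conjugate of $t$. A module $V\in\IBr(G)$ and a weight $w=(Q,W)$ of $G$ give $G$-triples
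\[
t_V=(\Gamma_V,G,V),\qquad t_w=(\Gamma_w,\N_G(Q),W),
\]
where subscripts on $\Gamma$ denote stabilizers. In the free abelian group on the classes $[t]$, define
\[
\sI(\Gamma,G)=\sum_{V\in\IBr(G)/\Gamma}[t_V],\qquad \sW(\Gamma,G)=\sum_{w\in\W(G)/\Gamma}[t_w].
\]

Suppose that $\Gamma_V=G\Gamma_w$. A \emph{link} between $V$ and $w$ is a group $\cL$ of triples $(h,f,f')$, where $h\in\Gamma_w$ and $f,f'$ are $h$-maps of $V,W$, such that:
\begin{enumerate}[label=(L\arabic*)]
\item $\cL\to\Gamma_w$ is onto, with kernel $\{(1,\lambda,\lambda)\mid\lambda\in\Fx\}$;
\item $(m,m_V,m_W)\in\cL$ for all $m\in\N_G(Q)$;
\item if $(h,f,f')\in\cL$, $h\in\Gamma^\circ$, $y\in F_*G$ and $yh\in\cZ(\Gamma,G)$, then the scalars $y_Vf$ and $\pr_{\N_G(Q)}(y)_Wf'$ are equal.
\end{enumerate}
Given (L1) and (L2), condition (L3) implies that $(h,1,1)\in\cL$ for all $h\in\C_\Gamma(G)$. For $\ast=c$ it says no more than this.

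\begin{lem}\label{lem:link}
We have $\sI(\Gamma,G)=\sW(\Gamma,G)$ if and only if there is a $\Gamma$-equivariant bijection $\Omega:\IBr(G)\to\W(G)/\!\sim_G$ such that each $V$ has a link with each $w\in\Omega(V)$.
\end{lem}

\begin{proof}
The triples $t_V$ and $t_w$ are equivalent if and only if $\Gamma_V=G\Gamma_w$ and a link exists. Indeed, an isomorphism $\Phi$ of Clifford extensions corresponds to the group of all $(h,f,f')$ with $\Phi[h,f]=[h,f']$, and \eqref{eq:omega} turns the condition on $\omega$ into (L3).

The two sums are equal if and only if the $\Gamma$-orbits have representatives $V_1,\dots,V_n$ and $w_1,\dots,w_n$ with $t_{V_i}\sim t_{w_i}$. In that case $V_i$ and the $G$-class of $w_i$ have the same stabilizer, so the assignment extends to a bijection $\Omega$ as required. The converse is clear.
\end{proof}

\begin{prop}\label{prop:dict}
Let $N\zg A$, and put $\Gamma=(\Fx\rtimes\hH)\times A$ and $G=\Fx\times N$. The conjecture holds for $N\zg A$ if and only if $\sI(\Gamma,G)=\sW(\Gamma,G)$.
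\end{prop}

\begin{proof}
Here $F_*\Gamma^\circ=FA$, and the modules and weights of $G$ are those of $N$. If $V$ affords $\theta$, $a=(\sigma,g)$ and $\gamma=(\sigma^{-1},g)$, then ${}^{\gamma^{-1}}V$ affords $\theta^a$. So the two notions of equivariance agree.

Let $\Omega$ be an equivariant bijection, let $w=(Q,W)\in\Omega(V)$, and let $V,W$ afford $\theta,\varphi$. Then $\Gamma_V=G\Gamma_w$, which gives the group-theoretic assumptions of Definition~\ref{def:order} for $A_2=\N_A(Q)_{\varphi^\hH}$. By Lemma~\ref{lem:link}, we must show that a link exists exactly when a pair $(\Pj,\Pj')$ as in that definition does.

An associated projective representation $\Pj$ is a choice of $x$-maps $\Pj(x)$ of $V$ with $\Pj(1)=1$ and $\Pj(nx)=n_V\Pj(x)$ for $n\in N$. With $T$ as in \eqref{eq:mu}, the map $f:v\mapsto(Tv)^{\sigma^{-1}}$ is a $\gamma$-map, and
\[
f\,\Pj(x)f^{-1}=\big(\mu_a(x)^{-1}\big)^{\sigma^{-1}}\,\Pj(gxg^{-1}).
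\]
The same remarks apply to $\Pj'$. Put $A_w=\N_A(Q)_\varphi$, so that $\Gamma_w^\circ=\Fx\times A_w$, and consider
\[
\cL^\circ=\big\{(\lambda x,\,\kappa\Pj(x),\,\kappa\Pj'(x))\ \big|\ \lambda,\kappa\in\Fx,\ x\in A_w\big\}.
\]
Condition (1) of Definition~\ref{def:order} says that $\cL^\circ$ is a group normalized by every triple $(\gamma,f,f')$ with $\gamma\in\Gamma_w$ and $\gamma$-maps $f,f'$. The class $C$ in condition (3) is the $N$-orbit of $x$, and the sums of these orbits span $(FA_\theta)^N$. Hence the remaining conditions say that $\cL^\circ$ satisfies (L3).

Given a link $\cL$, choose $(x,\Pj(x),\Pj'(x))\in\cL$ for $x$ in a transversal of $\N_N(Q)$ in $A_w$ containing $1$. Extend $\Pj$ to $A_\theta=NA_w$ and $\Pj'$ to $A_w$ by the rule above. Then $\cL^\circ$ is the part of $\cL$ over $\Gamma_w^\circ$. It is normal in $\cL$ and is centralized by all $(1,\lambda,\lambda')$, so all the conditions hold.

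Conversely, suppose that $(\Pj,\Pj')$ is given. The group $\Gamma_w/\Gamma_w^\circ$ embeds in $\Aut(F)$. Let it be generated by $\gamma$, acting on $F$ as an automorphism $\sigma$ of order $n$, and choose a triple $\tau=(\gamma,f,f')$. Then $\tau^n\in(1,c,1)\cL^\circ$ for a unique $c\in\Fx$. Conjugating by $\tau$ gives $c^\sigma=c$. Since $F$ is finite, $c$ is the norm of some $d\in\Fx$ to the fixed field of $\sigma$. After replacing $f$ by $d^{-1}f$ we have $\tau^n\in\cL^\circ$, and then $\langle\cL^\circ,\tau\rangle$ is a link.
\end{proof}

\section{Centralization and induction}\label{sec:cl}

In this section and the next, $K\le G$ are admissible subgroups of $\Gamma$.

Let $t=(H,M,V)$ be a $K$-triple, and let $G^t\zg\Gamma^t$ be the preimage of $(H\cap G)/M$. Then $G^t/\Fx$ embeds in $G/K$. Suppose that $\Fx\le M_1\le G^t$, and let $M_2\le H\cap G$ be the subgroup with $M_2/M=M_1/\Fx$. The map $\rho_t$ restricts to a surjection
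\begin{equation}\label{eq:surj}
F_*M_2\to\End_F(V)\otimes F_*M_1,
\end{equation}
whose kernel is generated by the annihilator of $V$ in $F_*M$. It follows that $G^t$ is admissible in $\Gamma^t$. It also follows that $U\mapsto V\otimes U$ is a bijection from $\IBr(M_1)$ onto the set of simple $M_2$-modules lying over $V$. Moreover,
\[
\omega_t\big(\cZ(\Gamma,G)\big)\subseteq\cZ(\Gamma^t,G^t).
\]
For $\ast=b$ this holds because $\rho_t$ is a homomorphism. For $\ast=c$ it holds because $\omega_t(h)$ is $0$ or $[h,1]$ when $h\in\C_\Gamma(G)$.

Now let $u=(H_1,M_1,U)$ be a $G^t$-triple in $\Gamma^t$. With $H_2/M=H_1/\Fx$ and $M_2$ as above, put
\[
t\cdot u=(H_2,M_2,V\otimes U).
\]

\begin{lem}\label{lem:cen}
\begin{enumerate}
\item The triple $t\cdot u$ is a $G$-triple. There is an isomorphism $\Gamma^{t\cdot u}\cong(\Gamma^t)^u$, compatible with $\Fx$ and with the maps to $\Gamma/G$, under which $\omega_{t\cdot u}=\omega_u\circ\omega_t$ on $\cZ(\Gamma,G)$.
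\item The rule $t\cdot[u]=[t\cdot u]$ is well defined. If it is extended additively, then $t\cdot\sI(\Gamma^t,G^t)$ depends only on $[t]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h\in H_2$, let $f$ be an $h$-map of $V$, and let $f_1$ be an $[h,f]$-map of $U$. Then $f\otimes f_1$ is an $h$-map of $V\otimes U$, so every $h$-map has this form. The isomorphism is
\[
[h,f\otimes f_1]\mapsto\big[[h,f],f_1\big].
\]
It is well defined, since the right side is unchanged when $(f,f_1)$ is replaced by $(\lambda f,\lambda^{-1}f_1)$, and is trivial when $h\in M_2$ and $f\otimes f_1=h_{V\otimes U}$. By construction $\rho_{t\cdot u}=(1\otimes\rho_u)\circ\rho_t$ on $F_*H_2^\circ$. Also $\rho_t\circ\pr_{H_2}=(1\otimes\pr_{H_1})\circ\rho_t$ on $F_*H^\circ$. This proves (1).

By (1), $u\sim u'$ implies $t\cdot u\sim t\cdot u'$. If $\Phi$ is an equivalence from $t$ to a $K$-triple $t'$, then $\Phi(G^t)=G^{t'}$. Since $\cZ(\Gamma,G)\subseteq\cZ(\Gamma,K)$, part (1) also gives $t\cdot u\sim t'\cdot\Phi(u)$. Finally, the construction of $t\cdot u$ commutes with conjugation. This proves (2).
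\end{proof}

\begin{lem}\label{lem:ind}
Let $\Fx\le\Gamma_1\le\Gamma$, $K_1=K\cap\Gamma_1$ and $G_1=G\cap\Gamma_1$. Let $V\in\IBr(K_1)$, $H=(\Gamma_1)_V$ and $t=(H,K_1,V)$. Then
\[
U\mapsto X=\Ind_{H\cap G}^{G_1}(V\otimes U)
\]
induces a bijection from the $\Gamma^t$-orbits on $\IBr(G^t)$ onto those $\Gamma_1$-orbits on $\IBr(G_1)$ which contain a module lying over $V$. Moreover, $((\Gamma_1)_X,G_1,X)\sim t\cdot t_U$.
\end{lem}

\begin{proof}
By \eqref{eq:surj} and the Clifford correspondence, $U\mapsto X$ is an $H$-equivariant bijection onto the simple $G_1$-modules over $V$. The constituents of $X$ on $K_1$ are $G_1$-conjugate. So an element of $\Gamma_1$ which carries $X$ to a module over $V$ lies in $G_1H$. This gives the statement on orbits. Writing $t\cdot t_U=(H_2,M_2,Y)$, it also gives $(\Gamma_1)_X=G_1H_2$.

An $h$-map $f$ of $Y$ induces the $h$-map $\tilde f:g\otimes v\mapsto hgh^{-1}\otimes f(v)$ of $X$. The rule $[h,f]\mapsto[h,\tilde f]$ is an isomorphism of Clifford extensions, compatible with $\Fx$ and $\Gamma/G$. Let $yh\in\cZ(\Gamma,G)$ with $y\in F_*G$ and $h\in H_2^\circ$. Apply the scalar $\pr_{G_1}(y)_X\tilde f$ to $1\otimes v$ and project onto the summand $1\otimes Y$. The result is $1\otimes\pr_{M_2}(y)_Yf(v)$. So the two scalars in \eqref{eq:omega} agree.
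\end{proof}

Taking $\Gamma_1=\Gamma$, we obtain the recursion for simple modules:
\begin{equation}\label{eq:recI}
\sI(\Gamma,G)=\sum_{V\in\IBr(K)/\Gamma}t_V\cdot\sI(\Gamma^{t_V},G^{t_V}).
\end{equation}

\section{The Dade--Glauberman--Nagao correspondence}\label{sec:dgn}

We begin with the fusion splitting theorem.

\begin{thm}\label{thm:dade}
Let $V$ be a finite-dimensional $F$-space, $S=\End_F(V)$, and $R\le\GL(V)$ a $p$-group. Assume that $S$ has an $R$-stable basis and that $S(R)\ne0$. Then $S(R)=\End_F(V')$ for some $F$-space $V'$. Let $\cN$ be the group of semilinear bijections of $V$ normalizing $R$. There is a homomorphism $f\mapsto f'$ from $\cN$ to the group of semilinear bijections of $V'$ such that
\[
f'\Br_R(s)f'^{-1}=\Br_R(fsf^{-1})\quad(s\in S^R),\qquad f'=\Br_R(f)\quad\text{if }f\in(S^R)^\times .
\]
\end{thm}

\begin{proof}
Let $E\le R$. Taking Brauer quotients in $S\otimes S^{\rm op}\cong\End_F(S)$ gives $S(E)\otimes S(E)^{\rm op}\cong\End_F(S(E))$. So the nonzero algebra $S(E)$ is central simple. As $F$ is finite, it is a full matrix algebra.

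\emph{Step 1. We may assume that $R$ is elementary abelian.} Suppose that this case is known, and that $R\neq1$. Apply it to the characteristic subgroup $E=\Omega_1(\Z(R))$. We obtain $S(E)=\End_F(V_E)$ and a homomorphism $f\mapsto f_E$ on $\cN$. Since $E$ acts trivially on $S(E)$, its elements are mapped to scalars of $p$-power order, hence to $1$. So the image $R_1$ of $R$ in $\GL(V_E)$ is smaller than $R$. It is normalized by every $f_E$, it stabilizes a basis of $S(E)$, and $S(E)(R_1)=S(R)$. By induction the theorem holds for $R_1$, and we put $f'=(f_E)'$.

From now on $R$ is elementary abelian, and $S(R)$ has dimension $m^2$. Let $\Lambda=F[x_g\mid g\in R]$ be a polynomial ring, with field of fractions $\KK$. Write $X_\KK=\KK\otimes_FX$ for any $F$-space $X$, and put
\[
\xi=\sum_{g\in R}x_g(g-1)\in S_\KK=\End_\KK(V_\KK).
\]
Then $\xi^p=0$. Let $T=\ker\xi/\im\xi^{p-1}$.

\emph{Step 2. The action of $S^R$ makes $T$ a simple $S(R)_\KK$-module.} Consider the $\KK$-linear operators on $S_\KK$ given by
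\[
\partial_0(s)=\sum_gx_g(gsg^{-1}-s),\qquad \partial(s)=\xi s-s\xi=\sum_gx_g(gs-sg).
\]
Let $O$ be an orbit of $R$ on the stable basis of $S$. If $|O|=1$, then $\partial_0$ vanishes on $\KK O$. Otherwise some $g\in R$ acts freely on $O$. Specializing $x_g$ to $1$ and the other variables to $0$ shows that $\partial_0^{p-1}$ has rank at least $|O|/p$ on $\KK O$. As $\partial_0^p=0$, all Jordan blocks of $\partial_0$ on $\KK O$ have size $p$, so $\ker\partial_0=\im\partial_0^{p-1}$ there. Therefore
\begin{equation}\label{eq:tate}
\ker\partial_0=(S^R)_\KK+\im\partial_0^{p-1},\qquad (S^R)_\KK\cap\im\partial_0^{p-1}=(\ker\Br_R)_\KK .
\end{equation}

Now define a bijection $\Psi$ of $S_\KK$, linear over the subfield $F(x_g^p\mid g\in R)$, by
\[
\Psi\Big(\prod_gx_g^{a_g}\otimes s\Big)=\prod_gx_g^{a_g}\otimes s\prod_gg^{a_g}\qquad(s\in S).
\]
The formula is consistent for all exponents $a_g\ge0$, because $g^p=1$. Since $R$ is abelian and $(gsg^{-1}-s)g=gs-sg$, we have $\Psi\partial_0=\partial\Psi$. Also $R\subseteq S^R$, so $\Psi$ preserves $(S^R)_\KK$ and $(\ker\Br_R)_\KK$. Hence \eqref{eq:tate} holds for $\partial$ as well. Thus the inclusion of $S^R$ in $\ker\partial$ induces an isomorphism
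\[
S(R)_\KK\cong\ker\partial/\im\partial^{p-1}.
\]

Here $\ker\partial$ is the endomorphism algebra of $V_\KK$ as a module over $\KK[X]/(X^p)$, with $X$ acting as $\xi$. Since $\partial^{p-1}(s)=\sum_{i=0}^{p-1}\xi^is\xi^{p-1-i}$, the ideal $\im\partial^{p-1}$ consists of the endomorphisms that factor through a free module, and it annihilates $T$. Let $n_i$ be the number of Jordan blocks of $\xi$ of size $i$. Modulo its radical, $\ker\partial/\im\partial^{p-1}$ is $\prod_{i<p}\mathrm M_{n_i}(\KK)$. But this algebra is $\mathrm M_m(\KK)$. So $\dim_\KK T=\sum_{i<p}n_i=m$, which proves Step 2.

\emph{Step 3. The module $T$ has a distinguished simple $S(R)$-submodule.} Choose any simple $S(R)$-submodule $V_0$. By Step 2 we have $T=\KK\otimes_F V_0$. The $S(R)$-submodules of $T$ are the spaces $I\otimes V_0$ with $I$ an $F$-subspace of $\KK$, and the simple ones are the $cV_0$ with $c\in\KK^\times$. Let $T_\Lambda$ be the image of $(\Lambda\otimes V)\cap\ker\xi$ in $T$. It is a nonzero finitely generated $\Lambda$-module which is stable under $S(R)$. So $T_\Lambda=I\otimes V_0$ for a nonzero fractional ideal $I$ of $\Lambda$.

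By unique factorization, there is a smallest principal fractional ideal $c\Lambda$ containing $I$, and $c$ is unique up to $\Lambda^\times=\Fx$. Put $V'=cV_0$. Among the simple $S(R)$-submodules whose $\Lambda$-span contains $T_\Lambda$, it is the only one with the smallest $\Lambda$-span.

Let $f\in\cN$ act on $\KK$ through its automorphism of $F$ and by $x_g\mapsto x_{fgf^{-1}}$. Let it act diagonally on $V_\KK$. This action of $\cN$ commutes with $\xi$, preserves $\Lambda$ and $\Lambda\otimes V$, and conjugates $s\in S^R$ to $fsf^{-1}$. So $\cN$ acts on $T$, preserves $T_\Lambda$, and permutes the simple $S(R)$-submodules. Hence it stabilizes $V'$. Let $f'$ be the restriction of $f$ to $V'$. If $f\in(S^R)^\times$, then $f$ acts trivially on $\KK$, and so $f'=\Br_R(f)$.
\end{proof}

For a projective simple module $W$, let $e_W$ be its block idempotent. The next lemma is the usual definition of the DGN correspondence; see \cite[Chapter V, \S12]{NaTs}.

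\begin{lem}\label{lem:dgn}
Let $X=X^\circ$ be an $F$-group that is admissible in itself, and let $\Fx\le N\zg X$ with $X/N$ a $p$-group.
\begin{enumerate}
\item If $W$ is an $X$-stable projective simple $N$-module, then the complements $D$ of $N$ in $X$ with $\Br_D(e_W)\ne0$ form exactly one $N$-conjugacy class.
\item Let $D$ be a complement. The rule $\Br_D(e_W)=e_{W'}$ defines a bijection from the $D$-stable projective simple $N$-modules $W$ with $\Br_D(e_W)\ne0$ onto the projective simple $\C_N(D)$-modules $W'$.
\end{enumerate}
\end{lem}

\begin{proof}
By the theory of covering blocks \cite[Chapter 9]{Na98}, the idempotents $e_W$ in (1) are exactly the block idempotents of $F_*X$ whose defect groups are complements of $N$. This gives (1). Since $\N_X(D)=D\times\C_N(D)$, part (2) is Brauer's first main theorem.
\end{proof}

We can now prove the recursion for weights.

\begin{prop}\label{prop:recW}
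We have $\displaystyle\sW(\Gamma,G)=\sum_{w\in\W(K)/\Gamma}t_w\cdot\sW(\Gamma^{t_w},G^{t_w})$.
\end{prop}

\begin{proof}
\emph{Step 1. Parameters.} Consider the pairs $(R,W')$, where $R$ is a $p$-subgroup of $G$ and $W'$ is a projective simple $\N_K(R)/(R\cap K)$-module. The latter group embeds as a normal subgroup of $\N_G(R)/R$. So every weight $(R,X)$ of $G$ lies over such a pair, and the pair is unique up to $\N_G(R)$-conjugacy.

Given $R$, put $Q=R\cap K$, $M=\N_K(Q)$ and $M'=\N_K(R)$. Then $M'/Q=\C_{M/Q}(R/Q)$. We apply Lemma~\ref{lem:dgn} to $M/Q\zg MR/Q$. By part (2), the modules $W'$ correspond naturally to the $R$-stable weights $w=(Q,W)$ of $K$ with $\Br_{R/Q}(e_W)\ne0$.

Now fix a weight $w=(Q,W)$ of $K$, and write $t=t_w=(H,M,W)$. By part (1), the map $R\mapsto RM/M$ is a bijection from the $M$-classes of the groups $R$ that occur with $w$ onto the $p$-subgroups of $(H\cap G)/M$. These correspond to the $p$-subgroups $P$ of $G^t$. Thus the $\Gamma$-orbits of pairs $(R,W')$ are parametrized by $w$, up to $\Gamma$-conjugacy, and $P$, up to $\Gamma^t$-conjugacy.

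Fix corresponding $w$, $P$, $R$ and $W'$. The stabilizer of $(R,W')$ in $\Gamma$ is $H'=\N_H(R)$, and $t'=(H',M',W')$ is a $K$-triple. By the Frattini argument, $H'M/M=\N_{H/M}(RM/M)$.

\emph{Step 2. We identify $\Gamma^{t'}$ with $\N_{\Gamma^t}(P)$.} A central extension of $R$ by $\Fx$ splits uniquely. So each $r\in R$ has a unique $r$-map $r_W$ of $W$ of $p$-power order. The map $r\mapsto r_W$ is a homomorphism, and $P=\{[r,r_W]\mid r\in R\}$. The algebra $S=\End_F(W)=F_*(M/Q)e_W$ has an $R$-stable basis, and
\[
S(R)=F_*(M'/Q)e_{W'}=\End_F(W'),\qquad\Br_R(m_W)=m_{W'}\quad(m\in M').
\]
Let $h\in H'$, and let $f$ be an $h$-map of $W$. By uniqueness, $fr_Wf^{-1}=(hrh^{-1})_W$. So Theorem~\ref{thm:dade}, applied to the image of $R$ in $\GL(W)$, gives a map $f'$. Its two properties show that $f'$ is an $h$-map of $W'$, and that $(m_W)'=m_{W'}$ for $m\in M'$. Hence $[h,f]\mapsto[h,f']$ is an isomorphism $\N_{\Gamma^t}(P)\to\Gamma^{t'}$, compatible with $\Fx$ and $\Gamma/K$.

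Under this identification $G^{t'}=\N_{G^t}(P)$. As $R$ centralizes $M'/Q$, the identity is an $r$-map of $W'$ for all $r\in R$. The elements $[r,1]$ form the $p$-subgroup of $\Gamma^{t'}$ above $RM'/M'$, which is $P$. Thus $\rho_{t'}(R)=1\otimes P$.

\emph{Step 3. The weights over $(R,W')$.} We apply Lemma~\ref{lem:ind} with $\Gamma_1=\N_\Gamma(R)$. The simple $\N_G(R)$-modules over $W'$ are the modules $X=\Ind(W'\otimes U)$ with $U\in\IBr(\N_{G^t}(P))$. The map $\rho_{t'}$ induces a surjection
\[
F_*\big((H'\cap G)/R\big)e_{W'}\to\End_F(W')\otimes F_*\big(\N_{G^t}(P)/P\big),
\]
and this is an isomorphism by dimensions. Induction to $\N_G(R)/R$ is a Morita equivalence from the left-hand algebra onto a sum of blocks (Fong--Reynolds). So $(R,X)$ is a weight of $G$ if and only if $(P,U)$ is a weight of $G^t$.

With Step 1 and Lemma~\ref{lem:ind}, this gives a bijection between the terms on the two sides of the proposition. If $u$ is the triple of $(P,U)$ in $\Gamma^t$, then Lemma~\ref{lem:ind} also gives $t_{(R,X)}\sim t'\cdot u$.

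\emph{Step 4. We have $t'\cdot u\sim t\cdot u$.} By Lemma~\ref{lem:cen}(1), it suffices to show that $\omega_u(\omega_{t'}(z))=\omega_u(\omega_t(z))$ for $z\in\cZ(\Gamma,G)$. As $\rho_u(P)=1$, the value $\omega_u(y)$ depends only on $\Br_P(y)$. So it is enough to prove that
\begin{equation}\label{eq:br}
\Br_P(\omega_t(z))=\Br_P(\omega_{t'}(z)).
\end{equation}
Let $R$ act on the targets of $\rho_t$ and $\rho_{t'}$ by conjugation. Both Brauer quotients are $\End_F(W')\otimes F_*\C_{(\Gamma^t)^\circ}(P)$. We compare the two linear maps
\[
z\mapsto\Br_R\big(\rho_t(\pr_Hz)\big),\qquad z\mapsto\Br_R\big(\rho_{t'}(\pr_{H'}z)\big)
\]
on $(F_*\Gamma^\circ)^R$. Both vanish on traces from proper subgroups of $R$, and on elements of $\C_{\Gamma^\circ}(R)$ outside $H$. If $h\in\C_{H^\circ}(R)$, then an $h$-map $f$ of $W$ lies in $S^R$, so $f'=\Br_R(f)$. Hence both maps send $h$ to $f'\otimes[h,f]$. The two maps are therefore equal, and evaluating them on $\cZ(\Gamma,G)$ gives \eqref{eq:br}.
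\end{proof}

\section{The inductive NAW (BNAW) condition}\label{sec:simple}

The hypothesis on simple groups is used only in this section.

\begin{prop}\label{prop:base}
Let $K$ be admissible in $\Gamma$. Suppose that $K/\Fx$ is a $p$-group, a $p'$-group, or a power $L^m$ of a non-abelian simple group $L$ whose universal $p'$-covering group $S$ satisfies the conjecture. Then $\sI(\Gamma,K)=\sW(\Gamma,K)$.
\end{prop}

\begin{proof}
In the first two cases the weights of $K$ are the pairs $(\mathbf O_p(K),V)$ with $V\in\IBr(K)$, and the two sums consist of the same triples. Assume that $K/\Fx=L^m$.

We first express links in terms of automorphisms. For a finite group $N$, the group $B(N)=\hH\times\Aut(N)$ acts on the ring $FN$. For $\beta\in B(N)$, a $\beta$-map of a module $V$ is an additive bijection $f$ with $fx_Vf^{-1}=\beta(x)_V$ for all $x\in FN$. A \emph{matching} of $V\in\IBr(N)$ with a weight $w=(Q,W)$ is a group of triples $(\beta,f,f')$, where $f,f'$ are $\beta$-maps of $V,W$, such that:
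\begin{enumerate}[label=(M\arabic*)]
\item it maps onto $B(N)_w$, with kernel $\{(1,\lambda,\lambda)\mid\lambda\in\Fx\}$;
\item it contains $(c_s,s_V,s_W)$ for $s\in\N_N(Q)$, where $c_s$ is conjugation by $s$;
\item (only if $\ast=b$) if it contains $(\alpha,f,f')$ with $\alpha\in\Aut(N)$, and if $y\in FN$ satisfies $sy\alpha(s)^{-1}=y$ for all $s\in N$, then the scalars $y_Vf$ and $\pr_{\N_N(Q)}(y)_Wf'$ are equal.
\end{enumerate}
Call $N$ \emph{matched} if there is a $B(N)$-equivariant bijection $\Omega:\IBr(N)\to\W(N)/\!\sim_N$ such that each $V$ has a matching with some, and hence every, $w\in\Omega(V)$.

\emph{Step 1. The group $S$ is matched.} Apply Proposition~\ref{prop:dict} and Lemma~\ref{lem:link} to $S\zg S\rtimes\Aut(S)$, and restrict each link to $B(S)_w$. Then (L1) and (L3) give (M1) and (M3). Since $s^{-1}c_s$ centralizes $S$, the link contains $(s^{-1}c_s,1,1)$, and so (L2) gives (M2).

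Suppose that $\ast=b$ and that $(1,W)\in\Omega(V)$. Then (M3), with $\alpha=1$ and $y=e_W$, shows that $V\cong W$. As $\Omega$ is bijective, $V$ is projective exactly when its weights have $Q=1$. For such $V$ we replace the given matching by the one with $W=V$ and $f'=f$.

\emph{Step 2. The group $S^m$ is matched.} Simple modules and weights of $S^m$ are products of those of the factors \cite[Lemma 2.3]{NT11}, and $\Aut(S^m)=\Aut(S)\wr\mathbf S_m$. So the product of $m$ copies of $\Omega$ is an equivariant bijection.

Choose representatives $V^{(j)}$ of the $B(S)$-orbits on $\IBr(S)$, with weights $w^{(j)}\in\Omega(V^{(j)})$ and matchings. Given $V=V_1\otimes\dots\otimes V_m$, write $V_i={}^{\delta_i}V^{(j_i)}$ with $\delta_i\in B(S)$. Put $w_i=(Q_i,W_i)={}^{\delta_i}w^{(j_i)}$, and let $w=(Q,W)$ be the product of the $w_i$.

An element $\beta\in B(S^m)$ is given by a permutation $\pi$ and elements $\beta_i\in B(S)$ with a common component in $\hH$. Here $\beta_i$ describes the map from the factor $i$ to the factor $\pi(i)$. The element $\beta$ fixes $w$ if and only if, for all $i$, we have $j_{\pi(i)}=j_i$ and $\delta_{\pi(i)}^{-1}\beta_i\delta_i$ fixes $w^{(j_i)}$. In that case choose $(\delta_{\pi(i)}^{-1}\beta_i\delta_i,f_i,f_i')$ in the matching of $V^{(j_i)}$. Twisting does not change additive groups, so we can regard $f_i$ and $f_i'$ as maps $V_i\to V_{\pi(i)}$ and $W_i\to W_{\pi(i)}$. Then $f=\bigotimes f_i$ and $f'=\bigotimes f_i'$ are $\beta$-maps of $V$ and $W$. The triples $(\beta,f,f')$ form a group satisfying (M1) and (M2).

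Let $\ast=b$, and let $\beta=\alpha\in\Aut(S^m)$. The space of elements $y$ in (M3), and the maps $f$, $f'$ and $\pr$, decompose as tensor products over the cycles of $\pi$. So we may assume that $\pi$ is an $m$-cycle. If $m=1$, then (M3) is given. Let $m>1$. The $V_i$ are conjugate under $B(S)$. If they are projective, then $Q=1$, $W=V$ and $f'=f$, and there is nothing to prove.

Otherwise $Q_1\ne1$, and we claim that both scalars are zero. The first factor $S_1$ acts freely on $S^m$ by $x\mapsto sx\alpha(s)^{-1}$, because $\alpha(S_1)$ is a different factor. As $y$ is fixed by this action, $y_Vf$ lies in $\Tr_1^{S_1}(\End_F(V))$. If this scalar were nonzero, $V_1$ would be projective by Higman's criterion. In the same way, $\pr_{\N_{S^m}(Q)}(y)_Wf'$ lies in $\Tr_1^{Q_1}(\End_F(W))$. This space is zero, since $Q_1\neq 1$ acts trivially on $W$.

\emph{Step 3. Passage to $K$.} The group $S^m$ is the universal $p'$-covering group of $L^m$. So there is a unique homomorphism $\epsilon:S^m\to K$ over $L^m$, and each automorphism of $L^m$ lifts uniquely to $S^m$ (see \cite[Appendix B]{Na18}). The map $\epsilon$ induces an isomorphism $FS^me\cong F_*K$, where $e$ is the idempotent of the linear character $\epsilon:\Z(S^m)\to\Fx$. The actions of $\Gamma$ on $F$ and $L^m$ give a homomorphism $\Gamma\to B(S^m)$, $\gamma\mapsto\tilde\gamma$. By the uniqueness of $\epsilon$, the isomorphism $FS^me\cong F_*K$ is $\Gamma$-equivariant.

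The simple modules and weights of $K$ are thus those of $S^m$ on which $e$ acts as $1$. By (M1) and (M2), each element of $\Z(S^m)$ acts by the same scalar on matched modules $V$ and $W$. So the bijection of Step 2 restricts to a $\Gamma$-equivariant bijection for $K$.

For corresponding $V$ and $w$, let $\cL$ consist of the triples $(\gamma,f,f')$ such that $\gamma\in\Gamma_w$ and $(\tilde\gamma,f,f')$ lies in the matching. Then (M1) gives (L1). Since $K=\Fx\epsilon(S^m)$, conditions (M1) and (M2) give (L2). If $\gamma\in\C_\Gamma(K)$, then $\tilde\gamma=1$, which gives (L3) for $\ast=c$. For $\ast=b$, condition (L3) is (M3) for $y\in FS^me$. So $\cL$ is a link, and Lemma~\ref{lem:link} applies.
\end{proof}

\section{The reduction}\label{sec:red}

\begin{thm}\label{thm:red}
Let $G$ be admissible in an $F$-group $\Gamma$. Suppose that the conjecture holds for the universal $p'$-covering group of every non-abelian simple group of order divisible by $p$ involved in $G/\Fx$. Then $\sI(\Gamma,G)=\sW(\Gamma,G)$.
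\end{thm}

\begin{proof}
We use induction on $|G/\Fx|$, for all $\Gamma$ at once. The case $G=\Fx$ is trivial. Otherwise, let $K/\Fx$ be a minimal normal subgroup of $\Gamma/\Fx$ contained in $G/\Fx$. It is a direct power of a simple group, so $\sI(\Gamma,K)=\sW(\Gamma,K)$ by Proposition~\ref{prop:base}. For every $K$-triple $t$, the group $G^t/\Fx$ embeds in $G/K$, so the induction hypothesis applies to $(\Gamma^t,G^t)$. Therefore
\begin{align*}
\sI(\Gamma,G)&=\sum_{V\in\IBr(K)/\Gamma}t_V\cdot\sI(\Gamma^{t_V},G^{t_V})&&\text{by \eqref{eq:recI}}\\
&=\sum_{w\in\W(K)/\Gamma}t_w\cdot\sI(\Gamma^{t_w},G^{t_w})&&\text{by Proposition~\ref{prop:base} and Lemma~\ref{lem:cen}(2)}\\
&=\sum_{w\in\W(K)/\Gamma}t_w\cdot\sW(\Gamma^{t_w},G^{t_w})&&\text{by induction}\\
&=\sW(\Gamma,G)&&\text{by Proposition~\ref{prop:recW}.}\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G\zg A$. The subgroup $\Fx\times G$ is admissible in $(\Fx\rtimes\hH)\times A$, because $F$ splits all subgroups of $G$. Apply Theorem~\ref{thm:red} to it, and then apply Proposition~\ref{prop:dict}.
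\end{proof}

\end{document}
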